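\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{\bf\Large Spectral gaps in a perforated Neumann waveguide\\
via a harmonic coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann Laplacian in a strip of width $H$ crossed periodically by
strings of holes of size $\ee$. For mirror-symmetric holes, G\'omez, Nazarov,
Orive-Illera and P\'erez-Mart\'inez proved that the first spectral gap opens if
$H<1$ and the second one if $H<1/2$. They described the band edges and the nearby
dispersion curves up to $O(\ee^2)$. We give a short proof of these results with the
same remainders. It applies the minimax principle to a few plane waves whose
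longitudinal variable is replaced by a harmonic coordinate, and it needs no matched
asymptotic expansions. The proof covers the $n$-th gap whenever $nH<1$. It also
applies to holes without symmetry, with the remainder $O(\ee^2|\ln\ee|)$.
\end{abstract}

\section{Introduction}\label{sec1}

Section~\ref{subsec11} describes the waveguide and the formulas to be proved.
Section~\ref{subsec12} reviews the known proof and the origin of our tools, and
Section~\ref{subsec13} outlines the argument.

\subsection{Statement of the problem}\label{subsec11}

Let $\Pi=\mathbb R\times(0,H)$, and let $\omega$ be the interior of a simple closed
$C^\infty$ curve, with $\overline\omega\subset\Pi$. For a large integer $N$ put
$\ee=1/N$ and
\[
\Pi^\ee=\Pi\setminus\bigcup_{j\in\mathbb Z}\ \bigcup_{k=0}^{N-1}
\big(\ee\overline\omega+(j,\ee kH)\big).
\]
The spectrum of the problem
\begin{equation}\label{problem}
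-\Delta u=\lambda u\ \text{ in }\Pi^\ee,\qquad
\partial_\nu u=0\ \text{ on }\partial\Pi^\ee,
\end{equation}
where $\nu$ is the outward normal, is a union of bands. These are the ranges of the
Floquet eigenvalues $\Lambda^\ee_1(\eta)\le\Lambda^\ee_2(\eta)\le\dots$, which are
continuous $2\pi$-periodic functions of $\eta$; see \cite{Ku} and
Section~\ref{subsec21}. The $n$-th {\em gap} is open if the interval
\[
\gamma^\ee_n=\Big(\max_\eta\Lambda^\ee_n(\eta),\ \min_\eta\Lambda^\ee_{n+1}(\eta)\Big)
\]
is not empty. Until Section~\ref{sec7} we assume the mirror symmetry
\begin{equation}\label{symm}
(\xi_1,\xi_2)\in\omega\iff(\xi_1,H-\xi_2)\in\omega .
\end{equation}

Our aim is to prove that, for every positive integer $n$ with $nH<1$,
\begin{equation}\label{edges}
\begin{aligned}
\max_\eta\Lambda^\ee_n(\eta)&=n^2\pi^2(1-4\ee m_1)+O(\ee^2),\\
\min_\eta\Lambda^\ee_{n+1}(\eta)&=n^2\pi^2(1+4\ee m_0)+O(\ee^2).
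\end{aligned}
\end{equation}
Here $m_0=|\omega|/(2H)$, where $|\omega|$ is the area of the hole, and $m_1>0$ is
the integral characteristic \eqref{m1}. With the same accuracy we find both
dispersion curves near the {\em node} $(\eta,\Lambda)=(n\pi,n^2\pi^2)$, where their
limits cross.

\subsection{State of the art}\label{subsec12}

For $n=1,2$ these are the main results of G\'omez, Nazarov, Orive-Illera and
P\'erez-Mart\'inez \cite[Theorems 6.1, 6.3, 7.1 and 7.2]{GNOP}, and we know of no
other proof of them. Their argument matches inner and outer expansions, introduces
three boundary layer functions and solves a transmission problem for the outer
corrector. It uses different approximate eigenfunctions near the nodes and away from
them; near a node the discrepancy has ten terms. A spectral convergence theorem then
helps to identify the indices of the eigenvalues so obtained.

The splitting of nodes in other waveguides is studied in \cite{Na,BNR,BP}; see also
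\cite{GNOP2} on the justification of such asymptotics. The rescaled Floquet parameter
of Section~\ref{sec5} comes from \cite{Na}. For asymptotic expansions near a thin
perforated wall of finite length we refer to \cite{SDS}.

Our proof combines two known ideas. The first is the use of harmonic coordinates in
homogenization, due to Kozlov \cite{Ko}. Allaire and Brizzi \cite{AB} and Owhadi and
Zhang \cite{OZ} built trial functions by composition with such coordinates. The second
is that the error of a Ritz value is quadratic in the discrepancy, as in Kato's bounds
\cite{Ka} and Colin de Verdi\`ere's lemma on small eigenvalues \cite{CdV}. Felli,
Liverani and Ognibene \cite{FLO} apply that lemma to multiple Neumann eigenvalues in a
domain with one small hole. We need a version in which the discrepancy is tested
against the $H^1$ norm, and we prove it directly.

From \cite{GNOP} we keep the first boundary layer function and the formula for $m_1$.
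The compactness argument in Lemma~\ref{Lcomp} is of the same standard kind as the one
in their Section~2.3. All these ingredients are proved below.

\subsection{Plan of the paper}\label{subsec13}

The proof rests on one observation. If $Y$ is harmonic and satisfies the Neumann
condition, then $\varphi=e^{i\kappa Y}$ satisfies the Neumann condition and
\[
-\Delta\varphi=\kappa^2|\nabla Y|^2\varphi .
\]
For a suitable $Y$, the difference $|\nabla Y|^2-1$ is bounded and concentrated in a
layer of width $O(\ee)$. The discrepancy of $\varphi$ is then $O(\ee)$ as a functional
on $H^1$, so the Ritz values are accurate to $O(\ee^2)$.

Section~\ref{sec2} contains preliminaries. In Section~\ref{sec3} we construct $Y$ and
evaluate two integrals by the divergence theorem. In Section~\ref{sec4} we compare the
first $n+1$ Floquet eigenvalues with those of an explicit matrix, for all $\eta$ at
once. This matrix yields the dispersion curves near the node (Theorem~\ref{Tnode}) and
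the gap (Theorem~\ref{Tgap}). Section~\ref{sec7}, which is not needed for the results
of \cite{GNOP}, removes the symmetry assumption.

\section{The model problem and its limit}\label{sec2}

Here we fix the notation and prove an inequality for functions near the string of
holes. From now on $n\ge1$ is fixed, $nH<1$, and $\ee$ is sufficiently small. The
constants $C$, the symbols $O(\cdot)$ and the threshold for $\ee$ depend only on $H$,
$\omega$ and $n$, unless otherwise stated. In particular, they are uniform in $\eta$.

\subsection{The Floquet eigenvalues}\label{subsec21}

Let $\varpi^0=(-\frac12,\frac12)\times(0,H)$ and $\varpi^\ee=\varpi^0\cap\Pi^\ee$.
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(\varpi^\ee)$. The numbers $\Lambda_p^\ee(\eta)$ are the eigenvalues, repeated
according to multiplicity, of the form $\|\nabla U\|^2$ on the space
\[
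H^1_\eta(\varpi^\ee)=\big\{U\in H^1(\varpi^\ee):\
U(\tfrac12,x_2)=e^{i\eta}U(-\tfrac12,x_2)\big\}.
\]
By periodicity we may centre the range of $\eta$ at the node. We set
\begin{equation}\label{kj}
\eta=n\pi+t,\quad |t|\le\pi,\qquad k_j=t+(2j-n)\pi,\quad j\in\mathbb Z,
\end{equation}
so that $e^{ik_j}=e^{i\eta}$.

In the rectangle $\varpi^0$ the same form has the orthogonal basis of eigenfunctions
$e^{ik_jx_1}\cos(\pi lx_2/H)$, $j\in\mathbb Z$, $l\ge0$, with eigenvalues
$k_j^2+\pi^2l^2/H^2$. If $j\notin\{0,\dots,n\}$, then $|k_j|\ge(n+1)\pi$. Hence every
$U\in H^1_\eta(\varpi^0)$ orthogonal in $L^2(\varpi^0)$ to
$e^{ik_0x_1},\dots,e^{ik_nx_1}$ satisfies
\begin{equation}\label{limit}
\|\nabla U\|^2_{L^2(\varpi^0)}\ge\Lambda_\dagger\|U\|^2_{L^2(\varpi^0)},\qquad
\Lambda_\dagger=\pi^2\min\{(n+1)^2,H^{-2}\}.
\end{equation}
The hypothesis $nH<1$ allows us to fix two numbers $\Lambda_*$, $\Lambda_{**}$ with
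\[
n^2\pi^2<\Lambda_*<\Lambda_{**}<\Lambda_\dagger .
\]

\subsection{Extension into the holes}\label{subsec22}

Fix $R$ such that $\overline\omega\subset Q=(-R,R)\times(0,H)$, and put
\[
E_\ee(x_1)=e^{-2\pi|x_1|/(\ee H)} .
\]
The extension in the next lemma is the classical one of \cite{CSJP}.

\begin{Lemma}\label{Lext}
Every $V\in H^1(\varpi^\ee)$ has an extension $\widehat V\in H^1(\varpi^0)$ with
$\|\widehat V\|_{H^1(\varpi^0)}\le C\|V\|_{H^1(\varpi^\ee)}$. Moreover,
\begin{equation}\label{layer}
\int_{\varpi^\ee}E_\ee|V|\,dx\le C\ee\|V\|_{H^1(\varpi^\ee)} .
\end{equation}
\end{Lemma}

\begin{proof}
Take a bounded extension operator $P:H^1(Q\setminus\overline\omega)\to H^1(Q)$, and
extend a function $v$ with mean value $c$ by $\widehat v=c+P(v-c)$. By the Poincar\'e
inequality,
\[
\|\nabla\widehat v\|_{L^2(Q)}\le C\|\nabla v\|_{L^2(Q\setminus\overline\omega)},
\qquad
\|\widehat v\|_{L^2(Q)}\le C\|v\|_{H^1(Q\setminus\overline\omega)} .
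\]
Rescaling to the disjoint rectangles $\ee Q+(0,\ee kH)$ and summing the squares proves
the first claim. The one-dimensional Sobolev inequality gives
$\int_0^H\sup_{x_1}|\widehat V|\,dx_2\le C\|\widehat V\|_{H^1(\varpi^0)}$. Since
$\int E_\ee\,dx_1\le C\ee$, \eqref{layer} follows.
\end{proof}

\section{The boundary layer and the harmonic coordinate}\label{sec3}

We now correct the function $x_1$ so that it satisfies the Neumann condition on the
holes. One boundary layer function is enough.

\subsection{The problem in $\Xi$ and its integral characteristic}\label{subsec31}

Let $\Xi=\Pi\setminus\overline\omega$. We glue together its sides $\xi_2=0$ and
$\xi_2=H$, that is, we regard functions on $\Xi$ as $H$-periodic in $\xi_2$. In
\cite{GNOP} the function $\xi_1+Z$ below is called $W^1$, and $m_1$ is called
$m_1(\Xi)$.

\begin{Proposition}\label{PZ}
There is a real periodic harmonic function $Z\in C^\infty(\overline\Xi)$ such that
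$\partial_\nu Z=-\nu_1$ on $\partial\omega$ and
\begin{equation}\label{decay}
|Z(\xi)\mp m_1|+|\nabla Z(\xi)|\le Ce^{-2\pi|\xi_1|/H}\quad\text{for }\pm\xi_1\ge0,
\end{equation}
where
\begin{equation}\label{m1}
m_1=\frac1{2H}\Big(|\omega|+\|\nabla Z\|^2_{L^2(\Xi)}\Big)>0 .
\end{equation}
If \eqref{symm} holds, then also $\partial_2Z=0$ for $\xi_2\in H\mathbb Z$.
\end{Proposition}

\begin{proof}
Consider the Hilbert space of real periodic functions $V\in H^1_{loc}(\overline\Xi)$,
modulo constants, with finite norm $\|\nabla V\|_{L^2(\Xi)}$. The functional
$V\mapsto\int_{\partial\omega}\nu_1V\,ds$ vanishes on constants, so it is bounded by
the trace and Poincar\'e inequalities in $Q\setminus\overline\omega$. The Riesz theorem
gives $Z$, unique up to a constant, such that
\begin{equation}\label{weakZ}
\int_\Xi\nabla Z\cdot\nabla V\,d\xi=-\int_{\partial\omega}\nu_1V\,ds
\quad\text{for all }V.
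\end{equation}
By elliptic regularity, $Z$ is a smooth solution of the stated problem. Expand it in a
Fourier series in $\xi_2$ for $\pm\xi_1>R$. Since $\nabla Z\in L^2(\Xi)$, there are no
linear or exponentially growing terms. Adding a constant to make the two limits at
infinity opposite, we obtain \eqref{decay} with some number $m_1$.

To find $m_1$, integrate $1+\partial_1Z=\nabla(\xi_1+Z)\cdot\nabla\xi_1$ over
$\Xi\cap\{|\xi_1|<r\}$ and let $r\to\infty$. The divergence theorem on the left and
Green's formula on the right give
\[
2rH-|\omega|+2Hm_1+\int_{\partial\omega}\nu_1Z\,ds=2rH+o(1).
\]
Together with \eqref{weakZ} for $V=Z$, this proves \eqref{m1}.

Under \eqref{symm}, uniqueness gives $Z(\xi_1,H-\xi_2)=Z(\xi_1,\xi_2)$. The values of
$\partial_2Z$ at $\xi_2=0$ and $\xi_2=H$ are then both opposite and equal, so they
vanish.
\end{proof}

\subsection{The harmonic coordinate}\label{subsec32}

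Fix a real function $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on
$[-\frac14,\frac14]$. For $\ee R<1/4$, define in $\varpi^\ee$
\[
Y(x)=x_1+\ee\chi(x_1)Z(x/\ee)+\ee\big(1-\chi(x_1)\big)m_1\operatorname{sign}x_1,
\]
and put
\[
\rho=|\nabla Y|^2,\qquad L=1+2\ee m_1,\qquad a=2(m_0+m_1).
\]
The function $Y$ is smooth, and $\partial_\nu Y=0$ on the holes. On the sides
$x_1=\pm\frac12$ we have $Y=\pm L/2$ and $\partial_1Y=1$. Since $1/\ee$ is an integer,
$Y$ and $\nabla Y$ take the same values at $x_2=0$ and at $x_2=H$. By \eqref{decay},
\begin{equation}\label{Ybounds}
|Y-x_1|\le C\ee,\qquad |\nabla(Y-x_1)|+|\rho-1|+|\Delta Y|\le CE_\ee .
\end{equation}
Moreover, $\Delta Y=0$ for $|x_1|\le\frac14$, so $\Delta Y$ is exponentially small in
the whole cell.

\begin{Lemma}\label{Lint}
Let $g(y)=e^{2\pi iqy/L}$ with an integer $|q|\le n$. Then, with the Kronecker symbol
$\delta_{q,0}$,
\begin{align}
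\int_{\varpi^\ee}g(Y)\rho\,dx&=HL\,\delta_{q,0}+O(\ee^2),\label{int1}\\
\int_{\varpi^\ee}g(Y)\,dx&=HL\,\delta_{q,0}-\ee Ha+O(\ee^2).\label{int2}
\end{align}
\end{Lemma}

\begin{proof}
Let $G(y)=\int_0^yg$. Then
\[
g(Y)\rho=\operatorname{div}\big(G(Y)\nabla Y\big)-G(Y)\Delta Y,
\]
and the last term is exponentially small. The field $G(Y)\nabla Y$ has no flux through
the holes, and its fluxes through the horizontal sides cancel. The vertical sides
contribute $H(G(L/2)-G(-L/2))=HL\delta_{q,0}$. This proves \eqref{int1}.

By \eqref{Ybounds}, $|(g(Y)-1)(\rho-1)|\le C(|x_1|+\ee)E_\ee$, and the integral of this
bound is $O(\ee^2)$. Using \eqref{int1} with $q=0$ and
$|\varpi^\ee|=H-\ee|\omega|$, we get
\[
\int_{\varpi^\ee}g(Y)(\rho-1)\,dx=\int_{\varpi^\ee}(\rho-1)\,dx+O(\ee^2)
=\ee Ha+O(\ee^2).
\]
Subtracting this from \eqref{int1} gives \eqref{int2}.
\end{proof}

\section{Two-sided bounds for the eigenvalues}\label{sec4}

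This section reduces the model problem to linear algebra. With the numbers \eqref{kj},
form the column $\mathbf k=(k_0,\dots,k_n)^\top$ and the symmetric matrix
\begin{equation}\label{T}
T=(1-4\ee m_1)\operatorname{diag}(k_0^2,\dots,k_n^2)+\ee a\,\mathbf k\mathbf k^\top .
\end{equation}
Let $\tau_1\le\dots\le\tau_{n+1}$ be its eigenvalues.

\begin{Theorem}\label{Tmatrix}
For $|t|\le\pi$ and $p=1,\dots,n+1$,
\[
\min\{\tau_p-C\ee^2,\ \Lambda_*\}\le\Lambda^\ee_p(n\pi+t)\le\tau_p+C\ee^2 .
\]
\end{Theorem}

The proof occupies Sections~\ref{subsec41}--\ref{subsec43}. We use Weyl's inequality:
the $p$-th eigenvalues of two Hermitian matrices differ by at most the norm of the
difference of the matrices.

\subsection{Approximate eigenfunctions and the upper bound}\label{subsec41}

Put
\[
\varphi_j=(HL)^{-1/2}e^{i\kappa_jY},\qquad \kappa_j=k_j/L,\qquad j=0,\dots,n .
\]
These functions belong to $H^1_\eta(\varpi^\ee)$, because $Y=\pm L/2$ on the vertical
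sides. Let $\mathcal L$ be their span, $K=\operatorname{diag}(\kappa_0,\dots,\kappa_n)$
and $\mathbf 1=(1,\dots,1)^\top$. By Lemma~\ref{Lint} with $q=l-j$, the matrices
$A_{jl}=(\nabla\varphi_l,\nabla\varphi_j)$ and $B_{jl}=(\varphi_l,\varphi_j)$ satisfy
\begin{equation}\label{AB}
A=K^2+O(\ee^2),\qquad B=I-\ee a\,\mathbf 1\mathbf 1^\top+O(\ee^2).
\end{equation}
In particular, $\dim\mathcal L=n+1$.

Let $\mu_1\le\dots\le\mu_{n+1}$ be the Ritz values, that is, the eigenvalues of the form
$\|\nabla v\|^2$ on $\mathcal L$. They are the eigenvalues of $B^{-1/2}AB^{-1/2}$, and
replacing $A$ by $K^2$ changes them by $O(\ee^2)$. The matrix $B^{-1/2}K^2B^{-1/2}$ has
the same eigenvalues as
\[
KB^{-1}K=K^2+\ee a\,(K\mathbf 1)(K\mathbf 1)^\top+O(\ee^2)=T+O(\ee^2),
\]
where we used $L^{-2}=1-4\ee m_1+O(\ee^2)$. Therefore
\begin{equation}\label{ritz}
\mu_p=\tau_p+O(\ee^2).
\end{equation}
The minimax principle gives $\Lambda^\ee_p(\eta)\le\mu_p$, which proves the upper bound.

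\subsection{The orthogonal complement}\label{subsec42}

Let $\mathcal L^\perp$ consist of the functions in $H^1_\eta(\varpi^\ee)$ that are
orthogonal to $\mathcal L$ in $L^2(\varpi^\ee)$.

\begin{Lemma}\label{Lcomp}
For small $\ee$, all $|t|\le\pi$ and all $w\in\mathcal L^\perp$, we have
$\|\nabla w\|^2\ge\Lambda_{**}\|w\|^2$.
\end{Lemma}

\begin{proof}
Otherwise there are sequences $\ee\to0$, $t_\ee\to t$ and corresponding functions
$w_\ee\in\mathcal L^\perp$ with $\|w_\ee\|=1$ and $\|\nabla w_\ee\|^2<\Lambda_{**}$. By
Lemma~\ref{Lext}, a subsequence of $\widehat w_\ee$ converges to some $U$ weakly in
$H^1(\varpi^0)$ and strongly in $L^2(\varpi^0)$. Thus $\|U\|_{L^2(\varpi^0)}\ge1$. The
traces converge weakly, so $U\in H^1_{n\pi+t}(\varpi^0)$.

For each $r>0$, the set $\varpi^0\cap\{|x_1|>r\}$ is eventually free of holes. Weak lower
semicontinuity on this set, followed by $r\to0$, gives
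$\|\nabla U\|^2_{L^2(\varpi^0)}\le\Lambda_{**}$.

By \eqref{Ybounds}, the function $\varphi_j$, extended by zero, converges in
$L^2(\varpi^0)$ to $H^{-1/2}e^{ik_jx_1}$, with $k_j$ taken at the limit value $t$. Hence
$U$ is orthogonal to $e^{ik_0x_1},\dots,e^{ik_nx_1}$. Now \eqref{limit} yields
$\Lambda_\dagger\le\Lambda_{**}$, a contradiction.
\end{proof}

\subsection{The discrepancy and the lower bound}\label{subsec43}

Let $w\in\mathcal L^\perp$, and apply Green's formula to $(\nabla\varphi_j,\nabla w)$.
The normal derivative $\partial_\nu\varphi_j=i\kappa_j\varphi_j\partial_\nu Y$ vanishes
on the holes. It also vanishes on the horizontal sides, by the last claim of
Proposition~\ref{PZ}; this is our only use of \eqref{symm}. The terms on the vertical
sides cancel by quasi-periodicity. Since
$-\Delta\varphi_j=(\kappa_j^2\rho-i\kappa_j\Delta Y)\varphi_j$ and $(\varphi_j,w)=0$, we
obtain
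\begin{equation}\label{green}
(\nabla\varphi_j,\nabla w)=
\big((\kappa_j^2(\rho-1)-i\kappa_j\Delta Y)\varphi_j,\ w\big).
\end{equation}
By \eqref{Ybounds} and \eqref{layer}, the modulus of the right-hand side is at most
$C\ee\|w\|_{H^1(\varpi^\ee)}$. In view of Lemma~\ref{Lcomp} and of $B=I+O(\ee)$, it
follows that
\begin{equation}\label{cross}
|(\nabla v,\nabla w)|\le C\ee\|v\|\,\|\nabla w\|
\qquad\text{for }v\in\mathcal L,\ w\in\mathcal L^\perp .
\end{equation}

Write $U\in H^1_\eta(\varpi^\ee)$ as $v+w$ with $v\in\mathcal L$ and
$w\in\mathcal L^\perp$. By \eqref{cross},
\[
2|(\nabla v,\nabla w)|\le C\ee^2\|v\|^2+(1-\Lambda_*/\Lambda_{**})\|\nabla w\|^2,
\]
and so Lemma~\ref{Lcomp} gives
\[
\|\nabla U\|^2\ge\|\nabla v\|^2-C\ee^2\|v\|^2+\Lambda_*\|w\|^2 .
\]
If $U$ is orthogonal to the first $p-1$ Ritz eigenfunctions, then so is $v$, and
$\|\nabla v\|^2\ge\mu_p\|v\|^2$. Hence
$\|\nabla U\|^2\ge\min\{\mu_p-C\ee^2,\Lambda_*\}\|U\|^2$ on a subspace of codimension
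$p-1$. The minimax principle and \eqref{ritz} complete the proof of
Theorem~\ref{Tmatrix}.\qed

\section{The dispersion curves near the nodes}\label{sec5}

We now find the two largest eigenvalues of $T$ for $t=\ee\psi$, $|\psi|\le\psi_0$. In
this section the constants and the threshold for $\ee$ may also depend on $\psi_0$.

Split $z\in\mathbb C^{n+1}$ into $z'=(z_0,z_n)$ and $z''=(z_1,\dots,z_{n-1})$; the
second part is absent if $n=1$. Since $k_0=-n\pi+\ee\psi$ and $k_n=n\pi+\ee\psi$, the
diagonal block of $T-n^2\pi^2I$ corresponding to $z'$ is $\ee M+O(\ee^2)$, where
\[
M=2n\pi\begin{pmatrix}
n\pi(m_0-m_1)-\psi&-n\pi(m_0+m_1)\\[2pt]
-n\pi(m_0+m_1)&n\pi(m_0-m_1)+\psi
\end{pmatrix}.
\]
The eigenvalues of $M$ are
\begin{equation}\label{Lprime}
\Lambda'_\pm(\psi)=2n\pi\Big(n\pi(m_0-m_1)\pm\sqrt{n^2\pi^2(m_0+m_1)^2+\psi^2}\Big).
\end{equation}

\begin{Theorem}\label{Tnode}
Assume \eqref{symm} and $nH<1$, and let $\psi_0>0$. There are $\ee_0,C>0$ such that, for
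$\ee\le\ee_0$ and $|\psi|\le\psi_0$,
\begin{align*}
|\Lambda^\ee_{n}(n\pi+\ee\psi)-n^2\pi^2-\ee\Lambda'_-(\psi)|&\le C\ee^2,\\
|\Lambda^\ee_{n+1}(n\pi+\ee\psi)-n^2\pi^2-\ee\Lambda'_+(\psi)|&\le C\ee^2 .
\end{align*}
\end{Theorem}

\begin{proof}
For $0<j<n$ we have $k_j^2\le n^2\pi^2-4\pi^2+O(\ee)$. So the diagonal block of
$T-n^2\pi^2I$ corresponding to $z''$ is at most $-2I$. The off-diagonal blocks are
$O(\ee)$, and their contribution to the quadratic form is at most
$C\ee^2|z'|^2+|z''|^2$. Thus
\[
\langle(T-n^2\pi^2I)z,z\rangle\le\ee\langle Mz',z'\rangle+C\ee^2|z'|^2-|z''|^2 .
\]
For small $\ee$, the two largest eigenvalues of the form on the right are
$\ee\Lambda'_\pm(\psi)+C\ee^2$. On the plane $z''=0$, the form on the left is at least
$\ee\langle Mz',z'\rangle-C\ee^2|z'|^2$. By the minimax principle,
\[
\tau_n=n^2\pi^2+\ee\Lambda'_-(\psi)+O(\ee^2),\qquad
\tau_{n+1}=n^2\pi^2+\ee\Lambda'_+(\psi)+O(\ee^2).
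\]
Both numbers are less than $\Lambda_*$ for small $\ee$, so Theorem~\ref{Tmatrix} gives
the claim.
\end{proof}

For $n=1$ this is Theorem~6.3 of \cite{GNOP}. For $n=2$ it is their Theorem~6.1, by the
$2\pi$-periodicity in $\eta$.

\section{Opening of the gaps}\label{sec6}

It remains to check that the dispersion curves do not enter the gap away from the node.

For $|t|\le\pi$, the two largest of the numbers $|k_0|,\dots,|k_n|$ are $n\pi\pm|t|$,
since the others are at most $(n-2)\pi+|t|\le n\pi-|t|$. By Weyl's inequality,
$\tau_n=(n\pi-|t|)^2+O(\ee)$ and $\tau_{n+1}=(n\pi+|t|)^2+O(\ee)$.
Theorem~\ref{Tmatrix} therefore gives a constant $C_0$ such that, for all $|t|\le\pi$,
\begin{equation}\label{far}
\begin{aligned}
\Lambda^\ee_n(n\pi+t)&\le n^2\pi^2-\pi|t|+C_0\ee,\\
\Lambda^\ee_{n+1}(n\pi+t)&\ge\min\{n^2\pi^2+\pi|t|-C_0\ee,\ \Lambda_*\}.
\end{aligned}
\end{equation}
Define $\psi_0$ by $\pi\psi_0=C_0+4n^2\pi^2(m_0+m_1)$. For $\ee\psi_0\le|t|\le\pi$ and
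small $\ee$, \eqref{far} implies
\[
\Lambda^\ee_n(n\pi+t)\le n^2\pi^2(1-4\ee m_1),\qquad
\Lambda^\ee_{n+1}(n\pi+t)\ge n^2\pi^2(1+4\ee m_0).
\]
For $|t|\le\ee\psi_0$ the same inequalities hold up to $O(\ee^2)$ by
Theorem~\ref{Tnode}, because
\[
\Lambda'_-(\psi)\le\Lambda'_-(0)=-4n^2\pi^2m_1,\qquad
\Lambda'_+(\psi)\ge\Lambda'_+(0)=4n^2\pi^2m_0 .
\]
At $t=0$ they are equalities up to $O(\ee^2)$. We have proved the following result,
whose cases $n=1$ and $n=2$ contain Theorems~7.1 and~7.2 of \cite{GNOP}.

\begin{Theorem}\label{Tgap}
Assume \eqref{symm} and $nH<1$. There is $\ee_0>0$ such that, for $\ee\le\ee_0$, the gap
$\gamma^\ee_n$ in the spectrum of \eqref{problem} is open. Its endpoints satisfy
\eqref{edges}, and its length is
\[
|\gamma_n^\ee|=4n^2\pi^2\ee\Big(m_1+\frac{|\omega|}{2H}\Big)+O(\ee^2).
\]
\end{Theorem}

\section{Concluding remarks}\label{sec7}

We finish with holes of general shape and with two questions that the proof leaves open.

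\subsection{Holes without symmetry}\label{subsec71}

Without \eqref{symm}, the method of matched expansions requires new boundary layers at
the ends of the string of holes, and this case is postponed in
\cite[Remark~4.2]{GNOP}. In the present proof it adds one boundary term.

\begin{Theorem}\label{Tnosym}
Theorems~\ref{Tmatrix}, \ref{Tnode} and~\ref{Tgap} hold without the assumption
\eqref{symm} if $\ee^2$ is replaced by $\ee^2|\ln\ee|$ in their remainders.
\end{Theorem}

\begin{proof}
The right-hand side of \eqref{green} now also contains the integrals of
$i\kappa_j\varphi_j\overline w\,\partial_\nu Y$ over the horizontal sides. There
$|\partial_\nu Y|\le CE_\ee$ by \eqref{Ybounds}. Put $f=|\widehat w|\in H^1(\varpi^0)$.
We claim that, for $h=0$ and $h=H$,
\begin{equation}\label{log}
\int_{-1/2}^{1/2}E_\ee(x_1)f(x_1,h)\,dx_1\le C\ee|\ln\ee|^{1/2}\|f\|_{H^1(\varpi^0)} .
\end{equation}

Let $f_l(x_2)$ and $c_l$ be the coefficients of $f$ and $E_\ee$ in the basis
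$\cos(\pi l(x_1+\frac12))$, $l\ge0$. From
$|f_l(h)|^2\le\int_0^H(H^{-1}|f_l|^2+2|f_l||f_l'|)\,dx_2$ we get
\[
\sum_l(1+l)|f_l(h)|^2\le C\sum_l\int_0^H\big(|f_l'|^2+(1+l)^2|f_l|^2\big)dx_2
\le C\|f\|^2_{H^1(\varpi^0)} .
\]
The function $E_\ee$ has integral $O(\ee)$ and total variation at most $2$. Hence
$|c_l|\le C\min\{\ee,(1+l)^{-1}\}$, and so
$\sum_l(1+l)^{-1}|c_l|^2\le C\ee^2|\ln\ee|$. Parseval's identity and the
Cauchy--Schwarz inequality give \eqref{log}.

Since $\|f\|_{H^1(\varpi^0)}\le C\|w\|_{H^1(\varpi^\ee)}$, the estimate \eqref{cross}
holds with $\ee|\ln\ee|^{1/2}$ in place of $\ee$. The lower bound of
Theorem~\ref{Tmatrix} follows with $\ee^2|\ln\ee|$ in place of $\ee^2$. All other steps
are unchanged, because $\ee^2|\ln\ee|=o(\ee)$.
\end{proof}

\subsection{Open questions}\label{subsec72}

We have not determined whether the logarithm in Theorem~\ref{Tnosym} is necessary. The
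nodes at or above the level $\pi^2/H^2$, such as the exceptional ones discussed in
\cite[Section~8]{GNOP}, are also outside the scope of this paper. There the trial space
would have to include waves that depend on $x_2$.

\begin{thebibliography}{99}

\bibitem{AB} G. Allaire and R. Brizzi, A multiscale finite element method for numerical
homogenization, {\em Multiscale Model. Simul.} {\bf 4} (2005), 790--812.

\bibitem{BNR} F.L. Bakharev, S.A. Nazarov and K.M. Ruotsalainen, A gap in the spectrum of
the Neumann--Laplacian on a periodic waveguide, arXiv:1110.5990.

\bibitem{BP} D. Borisov and K. Pankrashkin, Gap opening and split band edges in
waveguides coupled by a periodic system of small windows, arXiv:1203.0201.

\bibitem{CSJP} D. Cioranescu and J. Saint Jean Paulin, Homogenization in open sets with
holes, {\em J. Math. Anal. Appl.} {\bf 71} (1979), 590--607.

\bibitem{CdV} Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur
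propre non nulle du laplacien, {\em Comment. Math. Helv.} {\bf 61} (1986), 254--270.

\bibitem{FLO} V. Felli, L. Liverani and R. Ognibene, On the splitting of Neumann
eigenvalues in perforated domains, arXiv:2601.13129.

\bibitem{GNOP} D. G\'omez, S.A. Nazarov, R. Orive-Illera and M.-E. P\'erez-Mart\'inez,
Spectral gaps in a double-periodic perforated Neumann waveguide, {\em Asymptot. Anal.}
{\bf 131} (2023), no.~3--4. Statement numbers refer to arXiv:2112.04198.

\bibitem{GNOP2} D. G\'omez, S.A. Nazarov, R. Orive-Illera and M.-E. P\'erez-Mart\'inez,
Remark on justification of asymptotics of spectra of cylindrical waveguides with periodic
singular perturbations of boundary and coefficients, {\em J. Math. Sci.} {\bf 257}
(2021), 597--623.

\bibitem{Ka} T. Kato, On the upper and lower bounds of eigenvalues, {\em J. Phys. Soc.
Japan} {\bf 4} (1949), 334--339.

\bibitem{Ko} S.M. Kozlov, Averaging of random operators, {\em Mat. Sb.} {\bf 109(151)}
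(1979), 188--202.

\bibitem{Ku} P. Kuchment, {\em Floquet Theory for Partial Differential Equations},
Birkh\"auser, Basel, 1993.

\bibitem{Na} S.A. Nazarov, Opening of a gap in the continuous spectrum of a periodically
perturbed waveguide, {\em Math. Notes} {\bf 87} (2010), 738--756.

\bibitem{OZ} H. Owhadi and L. Zhang, Metric-based upscaling, {\em Comm. Pure Appl. Math.}
{\bf 60} (2007), 675--723.

\bibitem{SDS} A. Semin, B. Delourme and K. Schmidt, On the homogenization of the
Helmholtz problem with thin perforated walls of finite length, arXiv:1611.06001.

\end{thebibliography}

\end{document}
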